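\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{A Sharp Threshold for the Universal Volume Law in All Eigenstates of Random Graph Fermi Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on the one-particle eigenvectors of a free Fermi system for all $2^N$ Slater eigenstates to have, simultaneously, the universal entanglement spectrum across a typical cut. On the Erd\H{o}s--R\'enyi graph $G(N,p)$, the condition holds for every eigenbasis exactly when $d=Np(1-p)\to\infty$, however slowly. The same threshold decides whether the ground states have the universal entropy density across all $2^N$ cuts, including cuts chosen after seeing the graph. This law is stable under weak extensive interactions. For $d\gg\ln^4N$ we prove a volume law for every Slater eigenstate across every cut. A special case of these results is the recently conjectured arcsine law, with coefficient $2\ln2-1$.
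\end{abstract}

\section{Introduction}

The growth of entanglement entropy with subsystem size distinguishes local from nonlocal quantum systems. Ground states of local lattice models usually obey an area law, up to logarithms~\cite{Eisert}. Fermions with random all-to-all hopping obey a volume law~\cite{Magan,Liu}. When the one-particle eigenvectors are Haar distributed, its coefficient is known at every filling and subsystem fraction~\cite{Liu,Lydzba,Bianchi,Pastur}. In that setting, concentration on the unitary group gives deviation probabilities $e^{-cN^2}$, so exponentially many states and cuts can be treated together. A far stronger uniform statement for Haar unitaries is proved in~\cite{Jekel}.

A random graph has no rotational symmetry. Sur~\cite{Sur} studied the half-filled ground state of the dense Erd\H{o}s--R\'enyi graph across one balanced cut. That work argued for a volume law, conjectured an arcsine entanglement spectrum with entropy $2\ln2-1$ per subsystem site, and asked whether a diverging mean degree is enough. For one ground state of a dense graph, the natural tool is the asymptotic freeness of Wigner matrices from diagonal matrices~\cite{Dykema}. It does not reach general eigenstates, whose occupation numbers can change from one level to the next. Our first question is how dense a graph must be for the universal coefficient to hold with no exceptional eigenstate, or with no exceptional cut.

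A second question, in the spirit of the criterion sought in~\cite{Sur}, is which property of the Hamiltonian is responsible. For a single projector and a random cut, Kunisky~\cite{Kunisky} proved the universal spectral law when the centred entries of the projector are at most $N^{-1/2+o(1)}$; see also~\cite{AF}. In operator algebras, Popa~\cite{Popa} constructed diagonal subalgebras that are free from a given separable family of elements orthogonal to the normalizer of the diagonal. In these results the state is fixed before the cut. We need one cut, which carries at most $N$ bits of randomness, to serve $2^N$ states, and a direct union bound is not sufficient.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:criterion} gives the general criterion. Section~\ref{sec:ER} applies it to Erd\H{o}s--R\'enyi graphs. Section~\ref{sec:robust} treats interactions and the joint choice of state and cut, and Section~\ref{sec:end} lists what remains open. The proofs are in the appendices.

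\subsection*{Main results and assumptions}

All limits are taken as $N\to\infty$, and ``w.h.p.'' means with probability tending to one. The filling and the subsystem fraction are arbitrary.

\textbf{General criterion (Theorem~\ref{thm:crit}).} All Slater eigenstates have the universal entanglement spectrum across a typical cut if and only if a fourth moment $\Delta_N$ of their correlation matrices tends to zero. The Hamiltonian may be deterministic.

\textbf{Sharp threshold (Theorem~\ref{thm:ER}).} On $G(N,p)$, universality for all eigenstates across a typical cut is equivalent to $Np(1-p)\to\infty$. So is universality for the ground states across all cuts.

\textbf{Robustness (Theorems~\ref{thm:low} and~\ref{thm:pairs}).} The law for all cuts extends to arbitrary states of small excitation energy density. At polylogarithmic degree, a volume law holds for all pairs of a Slater eigenstate and a cut.

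\section{Model and Setup}\label{sec:model}

Let $H$ be a Hermitian $N\times N$ matrix, and let $\hat H=\sum_{i,j}H_{ij}c_i^\dagger c_j$. Let $\Phi$ be a unitary matrix whose columns $\phi_k$ are eigenvectors of $H$. Filling the modes in a set $K$ gives a Slater eigenstate of $\hat H$ with correlation matrix $P_K=\sum_{k\in K}\phi_k\phi_k^*$. A set $A$ of sites defines a cut and a coordinate projector $\Pi_A$. Throughout, $a=|A|/N$, and $\nu$ is the particle number divided by $N$. The entanglement entropy is~\cite{Peschel}
\begin{equation}
S(A,K)=\Tr h(C_{A,K}),\qquad C_{A,K}=\Pi_AP_K\Pi_A,
\end{equation}
where $h(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$.

For two free projectors $\Pi,P$ of normalized traces $a,\nu$, the spectral measure of $\Pi P\Pi$ is the Wachter law~\cite{NS,Kunisky}
\begin{equation}
\mu_{a,\nu}=(1-\min\{a,\nu\})\,\delta_0+(a+\nu-1)_+\,\delta_1+
\frac{\sqrt{[(\lambda_+-\lambda)(\lambda-\lambda_-)]_+}}{2\pi\lambda(1-\lambda)}\,d\lambda,
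\end{equation}
with $\lambda_\pm=(\sqrt{a(1-\nu)}\pm\sqrt{\nu(1-a)})^2$. Its moments are polynomials in $a$ and $\nu$. The universal entropy density $s(a,\nu)=\int h\,d\mu_{a,\nu}$ is therefore continuous, and it is positive for $0<a,\nu<1$. For $a\le\nu\le1/2$ it equals~\cite{Bianchi}
\begin{equation}
s(a,\nu)=a\,h(\nu)-a-(1-a)\ln(1-a).
\end{equation}

We write $\|M\|$ for the operator norm, $|v|$ for the Euclidean norm, and
\[
\tau=\frac1N\Tr,\qquad \|M\|_2^2=\tau(M^*M),\qquad \theta(M)=\frac1N\sum_{i,j}|M_{ij}|^4 .
\]
The function $\theta^{1/4}$ is a norm, and $\theta(M)\le\|M\|^2\|M\|_2^2$. An unadorned $C$ is a constant independent of $N$.

Two properties of $h$ will be used. The first is $h(\lambda)\ge4\ln2\,\lambda(1-\lambda)$. The second is $|h(x)-h(y)|\le\omega(|x-y|)$, where $\omega(t)=h(\min\{t,1/2\})$ is concave and nondecreasing. With the Hoffman--Wielandt and Jensen inequalities, it gives
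\begin{equation}\label{eq:cont}
|\tau h(M)-\tau h(M')|\le\omega(\|M-M'\|_2)\qquad(0\le M,M'\le I).
\end{equation}

\section{When Is the Volume Law Universal?}\label{sec:criterion}

The following lemma replaces the union bound. In its applications, $x$ encodes occupation numbers and $g$ encodes the cut.

\begin{lemma}\label{lem:unif}
Fix $\ell$, let $x$ range over $([-1,1]^N)^\ell$, and let $g$ be a standard Gaussian vector in $\mathbb R^N$. Let $F(x,g)$ be smooth in $g$ and linear in each of the $\ell$ blocks of $x$. Suppose that $N\nabla_gF$ is a sum of boundedly many vectors $\Gamma(x,g)\in\mathbb C^N$, each linear in each block, with $|\Gamma|^2\le CN$ and
\[
\E J\to0,\qquad J(g):=\sup_x\frac1N\sum_{\alpha=1}^{\ell N}\Big|\frac{\partial\Gamma}{\partial x_\alpha}\Big|^2 .
\]
Then $\E\sup_x|F(x,g)-\E F(x,g)|\to0$. (Proof in Appendix A.)
\end{lemma}

The proof combines Maurey's sampling argument~\cite{Maurey} with the Maurey--Pisier inequality~\cite{Pisier}. The idea of covering a set of gradients also appears in~\cite{CD}.

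For a basis $\Phi$, define
\begin{equation}
\Delta_N=\max_K\theta(P_K-\nu I),\qquad
\Delta_N^{\rm diag}=\max_K\frac1N\sum_i|(P_K)_{ii}-\nu|^4\le\Delta_N .
\end{equation}

\begin{theorem}\label{thm:crit}
Let $\Phi=\Phi_N$ be deterministic, and let $A$ be a uniformly random set of any prescribed size $m_N$.

(a) If $\Delta_N\to0$, then for every continuous $f$ on $[0,1]$,
\begin{equation}\label{eq:law}
\max_K\Big|\tau f(C_{A,K})-\int f\,d\mu_{a,\nu}\Big|\to0\quad\text{in probability}.
\end{equation}
In particular, $\max_K|S(A,K)/N-s(a,\nu)|\to0$ in probability.

(b) If \eqref{eq:law} holds for all continuous $f$ when $m_N=\lfloor N/2\rfloor$, then $\Delta_N\to0$.

(c) If only $\Delta_N^{\rm diag}\to0$, then w.h.p., for all $K$ simultaneously,
\begin{equation}\label{eq:vol}
S(A,K)/N\ge4\ln2\;a(1-a)\nu(1-\nu)-o(1).
\end{equation}
(Proof in Appendix A.)
\end{theorem}

The hypothesis of (c) follows from quantum ergodicity. Consider regular graphs of fixed degree at least three, with a uniform two-sided spectral gap and $o(N)$ cycles of each fixed length. For these graphs, $N^{-1}\sum_k|\phi_k^*B\phi_k|^2\to0$ for every eigenbasis and every bounded sequence of traceless diagonal matrices $B$~\cite{ALM}. Now $N^{-1}\sum_i|(P_K)_{ii}-\nu|=\tau(P_KB)$ for $B=\sigma-\tau(\sigma)I$ and a suitable diagonal sign matrix $\sigma$. Hence $\Delta_N^{\rm diag}\to0$. In particular, \eqref{eq:vol} holds for all eigenstates on a random cubic graph.

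\section{Free Fermions on Sparse Erd\H{o}s--R\'enyi Graphs}\label{sec:ER}

Let $t_N$ be the adjacency matrix of $G=G(N,p)$, where $p=p_N\in(0,1)$, and put $d=Np(1-p)$. From now on, $H$ is either of
\begin{equation}
H_0=t_N/\sqrt d,\qquad H_c=\big(t_N-p(\mathbf 1\mathbf 1^\top-I)\big)/\sqrt d .
\end{equation}
They differ by a rank-one matrix and a multiple of the identity of size at most $d^{-1/2}$. When $d\to\infty$, their empirical spectral measures converge in probability to the semicircle law $\mu_{\rm sc}$ on $[-2,2]$. This is Theorem~1.3 of~\cite{TVW}, applied to the complement graph if $p>1/2$. It is the only spectral input in this section.

\begin{lemma}\label{lem:flat}
If $d\to\infty$, then $\sup_X\theta(X-\tau(X)I)\to0$ in probability, where $X$ ranges over all Hermitian contractions commuting with $H$. (Proof in Appendix B.)
\end{lemma}

\begin{theorem}\label{thm:ER}
The following are equivalent.

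(i) $Np(1-p)\to\infty$.

(ii) For every measurable choice of eigenbasis of $H$ and every sequence $m_N$, the law \eqref{eq:law} holds, with $A$ a uniform set of size $m_N$ independent of the graph and the basis.

(iii) In probability, $\sup|S_A(\Psi)/N-s(a,\nu)|\to0$. Here $S_A(\Psi)$ is the entanglement entropy, and the supremum runs over all sets $A$, all particle numbers, and all ground states $\Psi$ of $\hat H$ at that particle number.

If $d$ is bounded, then w.h.p.\ some Slater eigenstate, with filling bounded away from $0$ and $1$, has entropy at most $\ln2$ across every cut. (Proof in Appendix C.)
\end{theorem}

If the basis is drawn uniformly within each eigenspace, its law is invariant under relabelling the vertices. In that case (ii) also holds for any deterministic $A$.

Take $a=1/2$ and fill the negative energies. The correlation matrix restricted to $A$ then has limiting spectral density $1/(\pi\sqrt{\lambda(1-\lambda)})$, and
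\begin{equation}
S_A/|A|\to2s(\tfrac12,\tfrac12)=2\ln2-1 .
\end{equation}
For fixed $p$ this is Conjecture~1 of~\cite{Sur}. For $p\to0$ it answers the question raised there about a diverging mean degree.

\section{Robustness of the Volume Law}\label{sec:robust}

Statement (iii) does not require an exact ground state or a Slater determinant. Let $E_n$ be the lowest $n$-particle energy of $\hat H$.

\begin{theorem}\label{thm:low}
Let $d\to\infty$ and fix $\kappa>0$. W.h.p., for all $A$, all $n$, and all normalized $n$-particle states with $\langle\Psi|\hat H|\Psi\rangle\le E_n+\kappa N$,
\[
|S_A(\Psi)/N-s(a,n/N)|\le3\,\omega(2\kappa^{1/4}).
\]
(Proof in Appendix C.)
\end{theorem}

This covers the $n$-particle ground states of $\hat H+\hat V$ for every number-conserving interaction with $\|\hat V\|\le\kappa N/2$. The interaction may depend on the graph.

In Theorem~\ref{thm:ER}, either the eigenstate or the cut is arbitrary. At polylogarithmic degree, the volume law holds when both are.

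\begin{theorem}\label{thm:pairs}
Let $d/\ln^4N\to\infty$, and write $C_A=\Pi_AP\Pi_A$. Then
\[
\sup_{A,P}\big|\tau(C_A-C_A^2)-a(1-a)\nu(1-\nu)\big|\to0\quad\text{in probability},
\]
where $A$ ranges over all sets, $P$ ranges over all orthogonal projectors commuting with $H$, and $\nu=\tau(P)$. Thus w.h.p.\ \eqref{eq:vol} holds for every Slater eigenstate across every cut. (Proof in Appendix C.)
\end{theorem}

\section{Discussion and Conclusions}\label{sec:end}

The coefficient found numerically in~\cite{Sur} is shared by all half-filled Slater eigenstates across a typical balanced cut, and by the ground state across all balanced cuts. Both properties hold as soon as the mean degrees of the graph and its complement diverge.

The proofs apply along arbitrary subsequences. Hence for each $\epsilon>0$ there is a constant $d_0$ such that, whenever $d\ge d_0$, the entropy density errors in Theorem~\ref{thm:ER}(ii) and (iii) are below $\epsilon$ with probability at least $1-\epsilon$. This gives volume laws at large constant mean degree too.

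Several questions remain open. We have not computed the coefficient at constant $d$. Theorem~\ref{thm:pairs} bounds the entropy from below but does not determine its coefficient, and we do not know whether $d\to\infty$ suffices there. The necessity in Theorem~\ref{thm:crit}(b) is proved for the entanglement spectrum, and not for the entropy alone.

\section*{APPENDIX A}

We use the Maurey--Pisier inequality~\cite[Theorem 2.2]{Pisier}. If $F$ is a smooth Lipschitz map into a finite-dimensional space, $\varphi$ is convex, and $g'$ is an independent copy of $g$, then
\begin{equation}\label{eq:MP}
\E\,\varphi(F(g)-\E F)\le\E\,\varphi\Big(\frac\pi2\sum_jg_j'\,\partial_jF(g)\Big).
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:unif}}

By multilinearity, the supremum is attained at a vertex of the cube. By \eqref{eq:MP}, it suffices to show that $N^{-1}\E\max_x|g'\cdot\Gamma(x,g)|\to0$ for each $\Gamma$.

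Fix $g$, a vertex $x$, and $0<\rho<1/4$. Form $y$ by keeping each coordinate of $x$ independently with probability $\rho$ and setting the others to zero. Then $\E_y\Gamma(y)=\rho^\ell\Gamma(x)$. The Efron--Stein inequality gives
\[
\E_y|\Gamma(y)-\rho^\ell\Gamma(x)|^2\le\rho(1-\rho)NJ\le NJ/4 .
\]
By Markov's inequality, some outcome $y$ has at most $2\rho\ell N$ nonzero entries and satisfies $|\Gamma(y)-\rho^\ell\Gamma(x)|^2\le NJ$.

There are at most $(e/\rho)^{2\rho\ell N}$ such sparse vectors. Choose one vertex for each sparse vector that is used. Every $\Gamma(x)$ then lies within $2\rho^{-\ell}\sqrt{NJ}$ of the value of $\Gamma$ at a chosen vertex. The Gaussian maximal inequality gives
\[
\frac1N\E_{g'}\max_x|g'\cdot\Gamma(x)|\le2\rho^{-\ell}\sqrt J+C\sqrt{\rho\ln(e/\rho)+1/N},
\]
with $C$ independent of $\rho$. Average over $g$, let $N\to\infty$, and then let $\rho\to0$. \qed

\subsection*{Proof of Theorem~\ref{thm:crit}}

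Let $\mathcal E$ be the set of matrices $X=\sum_kx_k\phi_k\phi_k^*$ with $x\in[-1,1]^N$. Below, $X_s\in\mathcal E$ and $D_s=\operatorname{diag}(\psi_s(g_1),\dots,\psi_s(g_N))$. The $\psi_s$ are arbitrary fixed smooth real functions with $|\psi_s|\le1$ and bounded derivative. We call $X_s$ centred if $\tau X_s=0$, and $D_s$ centred if $\E D_s=0$.

A centred $Y\in\mathcal E$ is a convex combination of matrices $2(P_K-\nu I)$, so $\theta(Y)\le16\Delta_N$. If the $x_k$ are independent signs, the mean of $N^{-1}\sum_i(X_{ii}-\tau X)^2$ is $\theta(\Phi)-1/N$. Therefore
\begin{equation}\label{eq:ipr}
\theta(\Phi)\le1/N+4(\Delta_N^{\rm diag})^{1/2}.
\end{equation}
Steps 1--4 prove (a), so there we assume $\Delta_N\to0$.

\emph{Step 1: fluctuations of a fixed product.} Let $M=M_0D_1M_1\cdots D_rM_r$ with deterministic contractions $M_s$, and write $M=L_sD_sR_s$. Since the rows of $L_s$ have norm at most one,
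\[
|\nabla_gM_{ik}|^4\le C\sum_s\Big(\sum_j|(L_s)_{ij}|^2|(R_s)_{jk}|^2\Big)^2\le C\sum_{s,j}|(L_s)_{ij}|^2|(R_s)_{jk}|^4 .
\]
Apply \eqref{eq:MP} with $\varphi=|\cdot|^4$ and sum over $i,k$. This yields
\begin{equation}\label{eq:fluc}
\E\,\theta(M-\E M)\le C\sum_{s=1}^r\E\,\theta(R_s).
\end{equation}

\emph{Step 2: freeness in the mean.} Let $Z_r=Y_1D_1Y_2\cdots D_{r-1}Y_r$, with all $Y_s\in\mathcal E$ and all $D_s$ centred. We claim that, uniformly over deterministic $Y_s$,
\begin{equation}\label{eq:two}
\E\,\theta(Z_r)\to0,\qquad \|\E[D_0Z_rD_r]\|_2\to0 .
\end{equation}
We prove both by induction on $r$. The first claim holds for $r=1$. For $r\ge2$, the matrix $\E Z_r=Y_1\E[D_1Y_2\cdots D_{r-1}]Y_r$ is zero if $r=2$. Otherwise it tends to zero in $\|\cdot\|_2$, by the second claim for $r-2$. The first claim for $r$ now follows from \eqref{eq:fluc}.

For the second claim, put $W=Z_rD_r$. Obtain $W^{(i)}$ by setting the $i$th diagonal entry of every $D_s$ to zero. It is independent of $g_i$, so row $i$ of $\E[D_0W]$ equals $\E[\psi_0(g_i)e_i^*(W-W^{(i)})]$. Telescoping gives $W-W^{(i)}=\sum_{s\le r}Z_se_ie_i^*T_s$ with contractions $T_s$. The row therefore has norm at most $\sum_s\E|(Z_s)_{ii}|$, and
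\[
\|\E[D_0W]\|_2\le\sum_{s\le r}(\E\,\theta(Z_s))^{1/4}\to0 .
\]

Now let $W=X_1D_1\cdots X_rD_r$ have arbitrary factors. Repeatedly split each factor into its mean and its centred part, and merge adjacent factors of the same kind. This writes $W$ as a bounded multiple $X$ of an element of $\mathcal E$, plus a bounded linear combination of alternating centred products that each contain a $D$. By \eqref{eq:two}, uniformly in the $X_s$,
\begin{equation}\label{eq:mean}
\|\E W-X\|_2\to0 .
\end{equation}
By the definition of freeness, $\tau X$ is the value that the trace of $W$ takes when the $X_s$ are free from the variables $\psi_s(g_1)$.

\emph{Step 3: a bound uniform in the occupations.} Call $V=X_1D_1\cdots X_rD_r\Phi$ a word of length $r$. We claim that
\begin{equation}\label{eq:word}
\E\sup_{X_1,\dots,X_r\in\mathcal E}\theta(V)\to0 .
\end{equation}
For $r=0$ this is \eqref{eq:ipr}. Assume it for all shorter words. Equation \eqref{eq:mean} and the bound $\theta(X\Phi)\le C\theta(\Phi)$ give $\sup\theta(\E V)\to0$. With \eqref{eq:fluc}, we get $\sup\E\,\theta(V)\to0$.

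To exchange the supremum and the expectation, we apply Lemma~\ref{lem:unif} to
\[
F=\frac1N\sum_{i,k}V^{(1)}_{ik}\,\overline{V^{(2)}_{ik}}\,V^{(3)}_{ik}\,\overline{V^{(4)}_{ik}} .
\]
The four copies of $V$ have the same $D_s$ and separate variables $X_s$, so $\ell=4r$. Setting the copies equal recovers $\theta(V)$.

The gradient $N\nabla_gF$ has one term for each occurrence of a $D_s$. By symmetry, consider $V^{(1)}=LD_sR$. Up to the bounded factor $\psi_s'(g_j)$, the corresponding term is
\[
\Gamma_j=(R\,Q^\top L)_{jj},\qquad Q=\overline{V^{(2)}}\circ V^{(3)}\circ\overline{V^{(4)}} .
\]
An entrywise product of contractions is a contraction, so $|\Gamma|^2\le N$. Differentiating in the $q$th coordinate of $X_l$ replaces $X_l$ by $\phi_q\phi_q^*$. There are three cases. In each, $T$ is a contraction independent of $q$, and $V'$ is a word of length less than $r$.
\begin{itemize}
\item If $X_l$ lies in $R$, then $\partial_q\Gamma_j=V'_{jq}T_{qj}$ with $V'=X_{s+1}D_{s+1}\cdots X_{l-1}D_{l-1}\Phi$. Cauchy--Schwarz and $\theta(T)\le1$ give $\sum_q|\partial_q\Gamma|^2\le N\theta(V')^{1/2}$.
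\item If $X_l$ lies in $L$, then $\partial_q\Gamma_j=T_{jq}\overline{V'_{jq}}$ with $V'=X_sD_{s-1}\cdots X_{l+1}D_l\Phi$. The same bound follows.
\item Suppose $X_l$ lies in another copy, say $V^{(2)}$. Then $\partial_qV^{(2)}_{ik}=V'_{iq}T_{qk}$, where $V'$ has length $l-1$. Since $|\partial_q\Gamma|^2\le\sum_{i,k}|\partial_qQ_{ik}|^2$,
\[
\sum_q|\partial_q\Gamma|^2\le\sum_{i,k,q}|V'_{iq}|^2|T_{qk}|^2|V^{(3)}_{ik}|^2\le\sum_i\max_q|V'_{iq}|^2\le N\theta(V')^{1/2}.
\]
\end{itemize}
The induction hypothesis gives $\E J\to0$, and Lemma~\ref{lem:unif} proves \eqref{eq:word}.

\emph{Step 4: proof of (a).} Apply Lemma~\ref{lem:unif} to $F=\tau(X_1D\cdots X_rD)$, where $D=\operatorname{diag}(\psi(g_j))$. Up to cyclic relabelling and a bounded factor, $\Gamma_j=(X_1D\cdots DX_r)_{jj}$. Each derivative has the form $V'_{jq}T_{qj}$ with $V'$ a word, so $\E J\to0$ by \eqref{eq:word}. Together with \eqref{eq:mean}, this shows that $\tau((P_KD)^r)$ approaches its free value in probability, uniformly in $K$.

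Pass to a subsequence along which $a$ converges. Realize $A$ as the indices of the $m_N$ smallest $g_j$, and let $t\in[-\infty,\infty]$ be the Gaussian quantile of $\lim a$. The sets $A$ and $\{j:g_j\le t\}$ differ in $o(N)$ sites in probability. Choose $\psi$ within $\epsilon$ of $\mathbf 1_{(-\infty,t]}$ in Gaussian $L^1$. Replacing $D$ by $\Pi_A$ changes both the trace and its free value by at most $r\epsilon+o(1)$, uniformly in $K$. This proves \eqref{eq:law} for polynomials. The Weierstrass theorem extends it to continuous $f$.

\emph{Step 5: proof of (b).} Put $Y=P_K-\nu I$ and $\sigma=2\Pi_A-I$. The trace of a product of two projectors' powers, in any order, is determined by $a$, $\nu$ and the moments of $C_{A,K}$. So \eqref{eq:law} implies $\max_K|\E\,\tau((Y\sigma)^r)|\to0$ for $r=2,4$. By the coupling in Step 4, we may take the entries of $\sigma$ to be independent signs. Then
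\[
\E\,\tau((Y\sigma)^2)=\frac1N\sum_iY_{ii}^2,\qquad
\E\,\tau((Y\sigma)^4)=\theta(Y)+\frac2N\sum_{i,j}Y_{ii}Y_{jj}|Y_{ij}|^2-\frac2N\sum_iY_{ii}^4 .
\]
Each of the last two terms has modulus at most $2N^{-1}\sum_iY_{ii}^2$. Hence $\Delta_N\to0$.

\emph{Step 6: proof of (c).} For $r\le2$, the vectors in Step 4 are $(X_1)_{jj}$ and $(X_1DX_2)_{jj}$. Each derivative is $\Phi_{jq}$ or its conjugate, times an entry of a contraction. Thus $J\le C\theta(\Phi)^{1/2}\to0$ by \eqref{eq:ipr}, and Lemma~\ref{lem:unif} applies. The means are
\[
\E\,\tau(P_KD)=\nu\,\E\psi,\qquad
\E\,\tau((P_KD)^2)=\nu(\E\psi)^2+\operatorname{Var}(\psi)\,\frac1N\sum_i(P_K)_{ii}^2 .
\]
The last average is $\nu^2+o(1)$, uniformly in $K$. Approximating the indicator as in Step 4 gives $\tau(C_{A,K}-C_{A,K}^2)=a(1-a)\nu(1-\nu)+o(1)$ in probability, uniformly in $K$. The lower bound on $h$ gives \eqref{eq:vol}. \qed

\section*{APPENDIX B}

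\subsection*{Two Estimates for the Random Graph}

\begin{lemma}\label{lem:conc}
Let $0<\delta\le1$ and $\delta^2Nd\ge4$. Let $\mathcal A$ be a set of graphs of probability at least $1/2$. With probability at least $1-e^{-\delta^2Nd/6}$, some $G'\in\mathcal A$ satisfies $\|H(G)-H(G')\|_2\le\sqrt{2\delta}$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the number of edge changes needed to reach $\mathcal A$. Its edge-exposure martingale has increments bounded by one and total conditional variance at most $Nd/2$. Since $\varrho=0$ with probability at least $1/2$, we have $\E\varrho\le\sqrt{Nd}\le\delta Nd/2$. Freedman's inequality~\cite{Freedman} gives
\[
\mathbb P(\varrho-\E\varrho\ge t)\le\exp[-t^2/(Nd+2t/3)].
\]
Take $t=\delta Nd/2$, and note that each changed edge contributes $2/(Nd)$ to $\|H(G)-H(G')\|_2^2$.
\end{proof}

Apply the lemma to the sets where a function is at most, or at least, its median. A union bound gives the following consequence.
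\begin{quote}
$(*)$ Let $d\to\infty$. For any family of $e^{o(Nd)}$ uniformly bounded functions $F(H)$ with a common modulus of continuity in $\|\cdot\|_2$, independent of $N$, we have $\max_F|F-\E F|\to0$ in probability.
\end{quote}

A matching $\pi$ is a set of disjoint pairs of vertices, which need not be edges of $G$. We write $\pi i$ for the partner of $i$. There are at most $2^NN^{N/2}$ matchings.

\begin{lemma}\label{lem:match}
Fix $\ell$ and let $p\le2\ln^2N/N$. W.h.p., for every matching $\pi$, at most $3(\ell+1)N$ edges $e$ of $G$ have their endpoints joined by a walk of length at most $\ell$ in $(G\setminus e)\cup\pi$.
\end{lemma}

\begin{proof}
Suppose there are more, and fix one such walk for each. Mark the edges of $G$ independently with probability $1/(\ell+1)$. With probability at least $1/(3(\ell+1))$, a given $e$ is marked while no edge of $G$ used by its walk is marked. Hence there is a set $E'$ of $N$ edges, each joining vertices at distance at most $\ell$ in $G_0\cup\pi$, where $G_0=G\setminus E'$.

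W.h.p.\ all degrees are at most $\ln^3N$. Given $\pi$ and such a $G_0$, there are at most $N\Lambda$ candidate pairs, where $\Lambda=(\ln^3N+2)^\ell$. So there are at most $\binom{N\Lambda}{N}\le(3\Lambda)^N$ choices of $E'$. Also $\mathbb P(G_0\cup E')\le(2p)^N\mathbb P(G_0)$. Summing over $G_0$, $E'$ and $\pi$ bounds the probability by $2^NN^{N/2}(6\Lambda p)^N\to0$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:flat}}

\emph{Step 1: test matrices.} We use two kinds of matrices $B$, both with $\|B\|_2\le1$. A diagonal test is $\sigma-\tau(\sigma)I$, with $\sigma$ a diagonal sign matrix. A matching test satisfies $Be_j=\pm e_{\pi j}$ for matched $j$, with arbitrary signs, and $Be_j=0$ otherwise. Put $b=\sup_{X,B}|\tau(XB)|$.

The diagonal tests give $N^{-1}\sum_i|X_{ii}-\tau X|\le b$. The pairs $i\ne j$ with $|X_{ij}|>\delta$ form a graph of degree at most $\delta^{-2}$, which is a union of at most $2\delta^{-2}$ matchings. For each matching, $N^{-1}\sum_j|X_{j,\pi j}|\le2b$. Therefore
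\[
\theta(X-\tau(X)I)\le8b+\delta^2+4b\delta^{-2},
\]
and it suffices to prove that $b\to0$ in probability.

\emph{Step 2: time averaging.} This step follows the usual proof of quantum ergodicity~\cite{ALM}. Let $u(x)=(x-\ii)/(x+\ii)$ and $U=u(H)$. By the resolvent identity, $U$ is $2$-Lipschitz in $\|\cdot\|_2$, and a rank-one change of $H$ changes it by at most $2/\sqrt N$ in that norm. The numbers $w_n=\int u^n\,d\mu_{\rm sc}$ tend to zero by the Riemann--Lebesgue lemma. We shall prove, for each fixed $n\ge1$ and $R=U^n$, that
\begin{equation}\label{eq:mix}
\max_B|\tau(B^*RBR^*)|\le|w_n|^2+o(1)\quad\text{in probability}.
\end{equation}
Since $X$ commutes with $U$, it then follows for each fixed $L$ that
\[
b^2\le\max_B\Big\|\frac1L\sum_{n=0}^{L-1}U^nBU^{-n}\Big\|_2^2\le\frac1L+\frac2L\sum_{n=1}^{L}|w_n|^2+o(1).
\]
Letting $L\to\infty$ proves the lemma.

\emph{Step 3: diagonal tests.} Invariance under relabelling gives $\E\,\tau(\sigma R)=\tau(\sigma)\E\,\tau R$, and $\E\,\tau R\to w_n$. Applying $(*)$ to the $2^N$ matrices $\sigma$ shows that
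\begin{equation}\label{eq:diagR}
\frac1N\sum_i|R_{ii}-w_n|\to0\quad\text{in probability}.
\end{equation}
For a diagonal test, $\E\,\tau(B^*RBR^*)=(\E|R_{11}|^2-\E|R_{12}|^2)\,\tau(B^2)$. Here $\E|R_{12}|^2\le1/(N-1)$. So \eqref{eq:diagR} and $(*)$ give \eqref{eq:mix} for these tests.

\emph{Step 4: matching tests when $d\ge\ln^2N$.} Summing over matched vertices,
\begin{equation}\label{eq:msum}
\tau(B^*RBR^*)=\frac1N\sum_{i,j}\pm R_{\pi i,\pi j}\overline{R_{ij}} .
\end{equation}
By \eqref{eq:diagR}, the terms $i=j$ contribute at most $|w_n|^2+o(1)$ in modulus, uniformly in $B$ and for any $d\to\infty$. The terms $j=\pi i$ contribute $O(1/N)$ in the mean.

The remaining terms involve four distinct indices. For any index set $S$, we have $|\sum_{k,l\in S,\,k\ne l}R_{kl}|\le2N$. Also $\sum_{i,j}|R_{ij}|\le N^{3/2}$. Averaging over distinct quadruples gives $\E R_{34}\overline{R_{12}}=O(N^{-3/2})$, so these terms contribute $O(N^{-1/2})$ to the mean of \eqref{eq:msum}. There are $e^{O(N\ln N)}=e^{o(Nd)}$ matching tests, and $(*)$ gives \eqref{eq:mix}.

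\emph{Step 5: matching tests when $d<\ln^2N$.} By passing to subsequences, this is the only case left. It suffices to prove
\begin{equation}\label{eq:off}
\max_\pi\frac1N\sum_{i\ne j}|R_{ij}||R_{\pi i,\pi j}|\to0\quad\text{in probability}.
\end{equation}
Replace $G$ by its complement if $p>1/2$. Up to a rank-one matrix and a vanishing shift, this only changes the sign of $H$. Now $p\le2\ln^2N/N$ and $Np\sim d$.

Delete all edges at vertices of degree above $2d$. Call the resulting graph $G'$, and let $H'$ be its adjacency matrix divided by $\sqrt d$. By the Chernoff bound, the expected number of deleted edges is $o(Nd)$. Hence $\|R-v(H')\|_2\to0$ in probability, where $v=u^{\pm n}$.

Fix $k$. The expected number of cycles of bounded length is polylogarithmic, and w.h.p.\ so is the maximum degree. Thus w.h.p.\ all but $N^{1/2}$ vertices $i$ have a tree as their ball of radius $k$. From such an $i$, a walk of length $k$ to a vertex $j$ at distance $r$ makes $(k-r)/2$ steps away from $j$. Consequently
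\begin{equation}\label{eq:walk}
|(H'^k)_{ij}|\le2^k(2d)^{(k-r)/2}d^{-k/2}\le8^{k/2}d^{-r/2}.
\end{equation}
The exceptional rows are negligible in $\|\cdot\|_2$, because $\|H'\|\le2\ln N$. In particular, $\tau(H'^{2k})\le8^k+o(1)$.

Choose a polynomial $q$, of degree $\ell$, within $\epsilon<1$ of $v$ on $[-4,4]$. For every $k\ge\ell$ and real $x$,
\[
|q(x)-v(x)|^2\le\epsilon^2+C_q(x/4)^{2k},
\]
where $C_q$ does not depend on $k$. Taking $k$ large shows that $\|R-q(H')\|_2\le2\epsilon$ w.h.p. By Cauchy--Schwarz and \eqref{eq:walk}, the sum in \eqref{eq:off} is at most
\begin{equation}\label{eq:count}
8\epsilon+o(1)+\frac{C_q'}N\sum_{r,r'=1}^{\ell}d^{-(r+r')/2}N_{rr'} .
\end{equation}
Here $N_{rr'}$ counts ordered pairs $(i,j)$ at distance $r$ in $G'$ whose partners are at distance $r'$.

If $r\ne r'$, then $N_{rr'}\le N(2d)^{\min(r,r')}$, and the term is $O(d^{-1/2})$.

If $r=r'$, at most $N$ pairs have $j=\pi i$. For any other pair, choose shortest paths from $i$ to $j$ and from $\pi i$ to $\pi j$. They have equal lengths and different endpoint sets, so the first has an edge $e$ missing from the second. The two paths and the two matched pairs then join the endpoints of $e$ in $(G\setminus e)\cup\pi$ in at most $2\ell+1$ steps. By Lemma~\ref{lem:match}, there are $O(N)$ such edges, uniformly in $\pi$. Each lies on at most $2r(2d)^{r-1}$ oriented paths of length $r$ in $G'$. Thus $N_{rr}=O(Nd^{r-1})$, and the term is $O(1/d)$.

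So \eqref{eq:count} is $8\epsilon+o(1)$, which proves \eqref{eq:off}. \qed

\section*{APPENDIX C}

\subsection*{Proof of Theorems~\ref{thm:ER} and~\ref{thm:low}}

\emph{Step 1: (i) implies (ii).} Lemma~\ref{lem:flat} gives $\Delta_N\to0$ in probability for any eigenbasis. Condition on the basis and apply Theorem~\ref{thm:crit}(a).

\emph{Step 2: Slater ground states across all cuts.} Fix a finite grid of fillings $\nu_0$ with mesh $\delta$. By the semicircle law, for each $\nu_0$ there is a Lipschitz function $f:\mathbb R\to[0,1]$ with the following property. W.h.p., every ground-state projector $P$ with $|\nu-\nu_0|\le\delta$ satisfies $\|P-f(H)\|_2\le2\sqrt\delta$.

Put $F_A=\tau h(\Pi_Af(H)\Pi_A)$. Its law depends only on $|A|$, so it is the same as for a uniform random set of that size. By (ii) and \eqref{eq:cont},
\[
|\E F_A-s(a,\nu_0)|\le\omega(2\sqrt\delta)+o(1).
\]
This is uniform in $A$, because (ii) allows every sequence $m_N$.

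The map $H\mapsto f(H)$ is Lipschitz in $\|\cdot\|_2$, with the same constant as $f$. So \eqref{eq:cont} lets us apply $(*)$ to the $2^N$ functions $F_A$. Use \eqref{eq:cont} once more to replace $f(H)$ by $P$, and let $\delta\to0$. We obtain
\begin{equation}\label{eq:gs}
\sup_{A,P}|\tau h(\Pi_AP\Pi_A)-s(a,\nu)|\to0\quad\text{in probability},
\end{equation}
where $P$ ranges over the ground-state projectors at all fillings.

\emph{Step 3: low-energy states.} Let $\gamma_{ij}=\langle\Psi|c_j^\dagger c_i|\Psi\rangle$, so that $0\le\gamma\le I$ and $\Tr\gamma=n$. Let $P$ project onto $n$ lowest modes, and let $\mu_F$ separate its filled levels from its empty ones. Write $\varepsilon_k$ for the levels and put $\beta_k=|\phi_k^*(\gamma-P)\phi_k|\le1$. Then
\[
\sum_k|\varepsilon_k-\mu_F|\,\beta_k=\Tr H(\gamma-P)\le\kappa N .
\]
W.h.p., every interval of length $2\sqrt\kappa$ contains at most $\sqrt\kappa N$ levels. Hence
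\[
\|\gamma-P\|_2^2\le\tau(\gamma+P-2\gamma P)=\frac1N\sum_k\beta_k\le2\sqrt\kappa .
\]

We now use the monotonicity of nonfreeness, due to Gottlieb and Mauser~\cite{GM}. Let $\rho_\gamma$ be the number-conserving Gaussian state with correlation matrix $\gamma$. Its logarithm is quadratic, so the relative entropy of $\Psi$ with respect to $\rho_\gamma$ is $\Tr h(\gamma)$. After restriction to $A$, the relative entropy is $\Tr h(\Pi_A\gamma\Pi_A)-S_A(\Psi)$. Positivity and monotonicity give
\[
0\le\Tr h(\Pi_A\gamma\Pi_A)-S_A(\Psi)\le\Tr h(\gamma).
\]
Since $h(P)=0$, two uses of \eqref{eq:cont} yield $|S_A(\Psi)/N-\tau h(\Pi_AP\Pi_A)|\le2\omega(2\kappa^{1/4})$. With \eqref{eq:gs}, this proves Theorem~\ref{thm:low}. Letting $\kappa\to0$ shows that (i) implies (iii).

\emph{Step 4: sharpness.} Suppose $d$ is bounded along a subsequence. Then $\min(p,1-p)=O(1/N)$. By the second moment method, w.h.p.\ $G$ or its complement has a set $\mathcal I$ of $4k$ isolated vertices, where $k=\lfloor cN\rfloor$ and $0<c<1/8$ is fixed. All vectors supported on $\mathcal I$ with zero sum are eigenvectors of $H$, with a common eigenvalue $\varepsilon_*$.

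Fill exactly this subspace. The projector is $\Pi_{\mathcal I}$ minus a rank-one projector supported on $\mathcal I$. Its restriction to any $A$ has at most one eigenvalue in $(0,1)$, so the entropy is at most $\ln2$. The filling tends to $4c$. This proves the last assertion of Theorem~\ref{thm:ER} and contradicts (ii).

Next, split $\mathcal I$ into $2k$ pairs. Fill the $2k$ corresponding modes $(e_i-e_j)/\sqrt2$, and all modes of energy below $\varepsilon_*$. This is a ground state at its particle number. The lower modes are constant on $\mathcal I$, so their projector $P'$ satisfies $\|\Pi_{\mathcal I}P'\|_2\le N^{-1/2}$.

Take two cuts that agree outside $\mathcal I$. Let the first split every pair, and let the second contain $k$ whole pairs and no other vertex of $\mathcal I$. They have equal size. By \eqref{eq:cont}, their entropies differ by $2k\ln2+o(N)$. This contradicts (iii). \qed

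\subsection*{Proof of Theorem~\ref{thm:pairs}}

\emph{Step 1: reduction.} Put $\xi_i=\mathbf 1_A(i)-a$. Since $\Tr(C_A-C_A^2)=\sum_{i\in A,j\notin A}|P_{ij}|^2$,
\[
\tau(C_A-C_A^2)=\frac1N\sum_i[a(1-a)+(1-2a)\xi_i]P_{ii}(1-P_{ii})-\frac1N\sum_{i\ne j}\xi_i\xi_j|P_{ij}|^2 .
\]
By Lemma~\ref{lem:flat} and $\sum_i\xi_i=0$, the first term is $a(1-a)\nu(1-\nu)+o(1)$, uniformly in $A$ and $P$. To bound the second, set $\eta=(d^{1/4}\ln N)^{-1/2}$ and define
\[
\mathcal MX=\int_0^\infty\eta e^{-\eta t}\,e^{\ii tH_c}Xe^{-\ii tH_c}\,dt,\qquad
F_A=\sup_{\|X\|\le1}\frac1N\Big|\sum_{i\ne j}\xi_i\xi_j|(\mathcal MX)_{ij}|^2\Big| .
\]
The map $\mathcal M$ is a contraction for both $\|\cdot\|$ and $\|\cdot\|_2$, and $F_A\le1$.

If $P$ commutes with $H_0$ or $H_c$, then $[H_c,P]$ has rank at most two. Hence
\[
\|\mathcal MP-P\|_2\le\eta^{-1}\|[H_c,P]\|_2\le2\eta^{-1}\|H_c\|\sqrt{2/N}.
\]
This tends to zero in probability, because $\E\|H_c\|^4\le\E\Tr H_c^4\le CN$ and $\eta^{-1}\le N^{1/8}\sqrt{\ln N}$. It remains to show that $\max_AF_A\to0$.

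\emph{Step 2: the spectral input.} We use Theorem~2.2 of~\cite{HKM}, with parameters $q=\sqrt d$, $f=0$ and $r=\ln N$, in the following form. If $d/\ln N\to\infty$ and $N^{-1/2}\le\eta\le1$, then for large $N$ and each real $E$,
\[
\mathbb P\big(\max_i|(H_c-E-\ii\eta)^{-1}_{ii}|>2\big)\le N^{-3}.
\]
Take a union bound over a grid of spacing $\eta$ in $[-N,N]$, an interval that contains the spectrum. Shifting $E$ by at most $\eta$ changes the Poisson kernel by a factor of at most three. So w.h.p.\ the eigenpairs of $H_c$ satisfy
\begin{equation}\label{eq:ldos}
\max_{i,l}\sum_k|\phi_k(i)|^2\frac{\eta^2}{\eta^2+(\varepsilon_k-\varepsilon_l)^2}\le6\eta .
\end{equation}

Regard matrices as a Hilbert space of dimension $N^2$ with norm $\|\cdot\|_2$, and let $\mathcal R_i$ project onto row $i$. We have
\[
(\mathcal MX\,\phi_l)(i)=\sum_k\phi_k(i)\,\frac{\eta}{\eta-\ii(\varepsilon_k-\varepsilon_l)}\,\phi_k^*X\phi_l .
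\]
Cauchy--Schwarz and \eqref{eq:ldos} give $\|\mathcal R_i\mathcal M\|^2\le6\eta$.

\emph{Step 3: the mean.} The expectation $\E F_A$ depends only on $|A|$. Changing the membership of one site, with $a$ held fixed, changes $F_A$ by at most $2/N$. At a cost $O(N^{-1/2})$, we may therefore take the $\xi_i$ to be independent centred Bernoulli variables.

Condition on a graph satisfying \eqref{eq:ldos}. Decoupling~\cite[Theorem 8.11]{FR} and symmetrization replace $\xi_i\xi_j$ by $\sigma_i\xi_i'\xi_j$, at the cost of a factor $8$ in the expectation. Here $\xi'$ is an independent copy of $\xi$, and the $\sigma_i$ are independent signs.

Let $\mathcal Q_i$ multiply each entry $(i,j)$ with $j\ne i$ by $\xi_i'\xi_j$, and set all other entries to zero. The decoupled supremum is at most $\|\sum_i\sigma_i\mathcal B_i\|$, where $\mathcal B_i=\mathcal M^*\mathcal Q_i\mathcal M$. Since $\mathcal Q_i=\mathcal R_i\mathcal Q_i\mathcal R_i$ and $\mathcal Q_i^2\le\mathcal R_i$,
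\[
\sum_i\mathcal B_i^2\le6\eta\sum_i\mathcal M^*\mathcal R_i\mathcal M\le6\eta .
\]
For Hermitian matrices of size $n$, the matrix Khintchine inequality~\cite[Theorem 4.1.1]{Tropp} states that $\E\|\sum_i\sigma_i\mathcal B_i\|\le(2\ln(2n)\,\|\sum_i\mathcal B_i^2\|)^{1/2}$. Taking $n=N^2$ gives
\[
\max_A\E F_A\le C\sqrt{\eta\ln N}+o(1).
\]

\emph{Step 4: all cuts.} Since $\|e^{\ii tH}-e^{\ii tH'}\|_2\le t\|H-H'\|_2$, the function $F_A$ is $(4/\eta)$-Lipschitz in $H_c$. Apply Lemma~\ref{lem:conc} with $\mathcal A=\{F_A\le2\E F_A\}$ and $\delta=3/\sqrt d$. With probability at least $1-2^Ne^{-3N/2}$,
\[
\max_AF_A\le C\sqrt{\eta\ln N}+\frac{10}{\eta\,d^{1/4}}+o(1).
\]
Both $\eta\ln N$ and $1/(\eta d^{1/4})$ equal $(\ln^4N/d)^{1/8}$, which tends to zero. \qed

\end{document}
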